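\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the sharp singular Adams type inequality in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yang's Adams type and singular Adams type
inequalities in $\R^4$, including the critical singular case settled by Lam and Lu.
The function is averaged over two of its own level sets, and the Cauchy-Schwarz inequality
is applied to the sum of the two averages. No rearrangement, comparison principle or
previously known exponential inequality is used.
\end{abstract}

\end{frontmatter}

\section{Introduction and main result}

For a bounded domain $\Omega\subset\R^n$, $n\geq 2$, the theorem of Trudinger \cite{Tr} and
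Moser \cite{Mo} states that
$$
\sup_{u\in W_0^{1,n}(\Omega),\ \|\nabla u\|_{L^n(\Omega)}\leq 1}
\int_\Omega e^{\alpha|u|^{n/(n-1)}}dx<\infty
$$
exactly when $\alpha\leq n\omega_{n-1}^{1/(n-1)}$, where $\omega_{n-1}=|\mathbb{S}^{n-1}|$.
Critical versions on the whole space are due to Ruf \cite{Ruf} and Li-Ruf \cite{LR}.
The weight $|x|^{-\beta}$ was introduced by Adimurthi-Sandeep \cite{AS} on bounded domains and by
Adimurthi-Yang \cite{AY} on $\R^n$.

The higher order theory begins with Adams \cite{Ad}. For a smooth bounded $\Omega\subset\R^4$ he proved
\begin{equation}\label{adams}
\sup_{u\in W_0^{2,2}(\Omega),\ \|\Delta u\|_{L^2(\Omega)}\leq 1}\int_\Omega e^{32\pi^2u^2}dx<\infty,
\end{equation}
and Tarsi \cite{Ta} enlarged the admissible class to $W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega)$.
Ruf-Sani \cite{RS} then found a counterpart of (\ref{adams}) on $\R^4$. To describe the later results, put
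$$
\|u\|_{\tau,\sigma}^2=\int_{\R^4}\left(|\Delta u|^2+\tau|\nabla u|^2+\sigma u^2\right)dx,
\qquad \alpha_\beta=32\pi^2\left(1-\frac{\beta}{4}\right).
$$
The subject of this paper is the following statement.

\medskip
\noindent{\bf Theorem 1.1.} {\it Fix $0\leq\beta<4$, $\tau\geq 0$ and $\sigma>0$.
If $\alpha\leq\alpha_\beta$, then
\begin{equation}\label{main}
\sup_{u\in W^{2,2}(\R^4),\ \|u\|_{\tau,\sigma}\leq 1}\int_{\R^4}\frac{e^{\alpha u^2}-1}{|x|^\beta}dx<\infty.
\end{equation}
If $\alpha>\alpha_\beta$, this supremum equals $+\infty$. For each single $u\in W^{2,2}(\R^4)$ and each
$\alpha>0$, however,
\begin{equation}\label{finite}
\int_{\R^4}\frac{e^{\alpha u^2}-1}{|x|^\beta}dx<\infty.
\end{equation}}

Theorem 1.1 contains both Theorem 1.1 and Theorem 1.2 of Yang \cite{Y}, which are the basis of the
existence results for biharmonic equations in that paper. There $\tau>0$, and the value
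$\alpha=\alpha_\beta$ is reached only for $\beta=0$. Lam-Lu obtained the endpoint for $\beta>0$ in
\cite[Theorem 1.4]{LL1} and allowed $\tau=0$ in \cite{LL2}. Thus the statement is known, and our
contribution is the proof.

The earlier proofs known to us mostly have two stages. The first is a sharp inequality on sets of finite
measure, such as (\ref{adams}), which rests on O'Neil's rearrangement inequality \cite{ON} and the
one-dimensional Adams-Garsia lemma \cite[Lemma 1]{Ad}. The second is the passage to $\R^4$. In
\cite{RS,Y,LL1} this uses the comparison principle of Trombetti-V\'azquez \cite{TV} and a radial lemma.
The rearrangement-free argument of \cite{LL2} shortens the second stage by cutting $u$ at a suitable
height, but still needs the first. Fontana-Morpurgo \cite{FM} extend the method of O'Neil and Adams to spaces
of infinite measure. Masmoudi-Sani \cite{MS} deduce the case $\beta=0$ from an inequality with exact
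growth, again proved by rearrangement.

Our proof needs neither stage. Let $m(t)$ be the weighted measure of $\{\alpha_\beta u^2>t\}$, and write
$e^tm(t)=e^{C_0-h(t)}$ with a suitable constant $C_0$. One application of the Cauchy-Schwarz inequality gives
$$
2\sqrt{s}\,\big(\sqrt{t}-\sqrt{s}\big)\leq 3h(s)+h(t),\qquad 1\leq s\leq t.
$$
Hence $h$ cannot be small at two distant levels, and $\int e^{-h}dt\leq 12$ follows in three lines.
The weight, the critical exponent and the unboundedness of the domain are all handled by this one argument.
Beyond integration theory, we use only Fourier inversion, Plancherel's theorem and the density of
$C_0^\infty(\R^4)$ in $W^{2,2}(\R^4)$.

Several ingredients have precedents. Estimating one level set by the energy of a measure on it goes
back to Beurling; see Chang-Marshall \cite{CM}. Mutual energies of measures on different level sets occur
in Hansson's proof of the capacitary strong type inequality \cite{Ha}. Bounding $\int e^{-h}dt$ through the
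size of the sets $\{h\leq\lambda\}$ is the scheme of the Adams-Garsia lemma, and Li-Sun \cite{LS} recently
obtained a related one-dimensional bound from the stability of H\"older's inequality.
Nguyen-Tran \cite{NT} use a heat semigroup in $\R^2$ to reach the critical coefficient with the exponential
divided by a factor of order $u^2$; their derivation of Ruf's inequality goes through Moser's theorem.
What we have not found in the literature is the two-level inequality above and the direct proof it yields.

Section 2 contains two lemmas on the biharmonic heat kernel, followed by the proof of Theorem 1.1.

\section{Singular Adams type inequality in the whole $\R^4$}

All functions $u$ are real valued, and $\B_R$ is the ball of radius $R$ about the origin. We set
$$
\delta=1-\frac{\beta}{4},\qquad d\mu=|x|^{-\beta}dx,
$$
so that $\alpha_\beta=32\pi^2\delta$ and $\mu(\B_R)=\mu(\B_1)R^{4\delta}$. With
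$\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)dx$, Plancherel's theorem gives
$$
\|u\|_{\tau,\sigma}^2=(2\pi)^{-4}\int_{\R^4}\left(|\xi|^4+\tau|\xi|^2+\sigma\right)|\widehat u|^2d\xi.
$$

\subsection{The kernel}

For $r>0$ let
$$
k_r(x)=(2\pi)^{-4}\int_{\R^4}e^{ix\cdot\xi-r|\xi|^4}d\xi=r^{-1}k_1(r^{-1/4}x).
$$
This is a real, even Schwartz function. By polar coordinates and scaling,
\begin{equation}\label{k}
|k_r(x)|\leq k_r(0)=\frac{2\pi^2}{(2\pi)^4}\int_0^\infty e^{-r\rho^4}\rho^3d\rho=\frac{1}{32\pi^2r},
\qquad \|k_r\|_{L^1}=\|k_1\|_{L^1}.
\end{equation}
For finite nonnegative Borel measures $\nu,\nu'$ on $\R^4$ define
$$
K(x)=\alpha_\beta\int_0^\infty e^{-\sigma r}|k_r(x)|\,dr,\qquad
I(\nu,\nu')=\iint K(x-y)\,d\nu(y)\,d\nu'(x).
$$
Then $I$ takes values in $[0,\infty]$, is symmetric, and is additive in each argument.

\medskip
\noindent{\bf Lemma 2.1.} {\it If $u\in C_0^\infty(\R^4)$ and $\|u\|_{0,\sigma}\leq 1$, then every finite
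nonnegative Borel measure $\nu$ satisfies}
$$
\alpha_\beta\left(\int|u|\,d\nu\right)^2\leq I(\nu,\nu).
$$

\noindent{\it Proof.} Let $d\gamma={\rm sgn}(u)\,d\nu$ and
$\widehat\gamma(\xi)=\int e^{-ix\cdot\xi}d\gamma(x)$. By Fourier inversion,
$\int|u|\,d\nu=(2\pi)^{-4}\int\widehat u\,\overline{\widehat\gamma}\,d\xi$. The Cauchy-Schwarz inequality gives
\begin{align*}
\left(\int|u|\,d\nu\right)^2
&\leq(2\pi)^{-4}\int_{\R^4}\frac{|\widehat\gamma|^2}{|\xi|^4+\sigma}d\xi
=\int_0^\infty e^{-\sigma r}(2\pi)^{-4}\int_{\R^4}e^{-r|\xi|^4}|\widehat\gamma|^2d\xi\,dr\\
&=\int_0^\infty e^{-\sigma r}\iint k_r(x-y)\,d\gamma(y)\,d\gamma(x)\,dr
\leq\frac{I(\nu,\nu)}{\alpha_\beta}.
\end{align*}
The first equality is Tonelli's theorem. The second is Fubini's theorem for fixed $r$, which applies
because $\gamma$ is finite and $e^{-r|\xi|^4}$ is integrable. \hfill$\Box$

\medskip
\noindent{\bf Lemma 2.2.} {\it Given $M>0$, there is a constant $C_0=C_0(\beta,\sigma,M)$ such that, for every Borel set $A$
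with $0<\mu(A)\leq M$ and every $x\in\R^4$,}
$$
\frac{1}{\mu(A)}\int_AK(x-y)\,d\mu(y)\leq\log\frac{1}{\mu(A)}+C_0.
$$

\noindent{\it Proof.} Splitting the integral at $|y|=r^{1/4}$ and using (\ref{k}), we get
\begin{equation}\label{small}
\int_{\R^4}|k_r(x-y)|\,d\mu(y)\leq\frac{\mu(\B_1)r^\delta}{32\pi^2r}+r^{-\beta/4}\|k_1\|_{L^1}=C_1r^{\delta-1},
\end{equation}
where $C_1$ depends only on $\beta$. Define $\epsilon\in(0,1]$ by $\epsilon^\delta=\mu(A)/M$.
In the integral defining $K$, use (\ref{small}) for $r<\epsilon$ and the pointwise bound in (\ref{k}) for
$r\geq\epsilon$. This gives
\begin{align*}
\frac{1}{\mu(A)}\int_AK(x-y)\,d\mu(y)
&\leq\frac{\alpha_\beta C_1}{\mu(A)}\int_0^\epsilon r^{\delta-1}dr
+\delta\int_\epsilon^1\frac{dr}{r}+\delta\int_1^\infty e^{-\sigma r}dr\\
&\leq\frac{32\pi^2C_1}{M}+\log\frac{M}{\mu(A)}+\frac{\delta}{\sigma},
\end{align*}
as required. \hfill$\Box$

\subsection{Proof of Theorem 1.1}

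\noindent{\it Step 1. The bound (\ref{main}).} The integrand increases with $\alpha$, and
$\|u\|_{0,\sigma}\leq\|u\|_{\tau,\sigma}$. So we may take $\alpha=\alpha_\beta$ and $\tau=0$.
By density and Fatou's lemma, it is enough to consider $u\in C_0^\infty(\R^4)$ with $\|u\|_{0,\sigma}\leq 1$.

Let $A_t=\{\alpha_\beta u^2>t\}$ and $m(t)=\mu(A_t)$. Since $|x|^{-\beta}\leq 1$ outside $\B_1$ and
$\int u^2dx\leq 1/\sigma$,
$$
\int_0^1m(t)\,dt=\int_{\R^4}\min\{\alpha_\beta u^2,1\}\,d\mu\leq\mu(\B_1)+\frac{\alpha_\beta}{\sigma}=:M.
$$
As $m$ is nonincreasing, $m(t)\leq M$ for $t\geq 1$. Take $C_0$ from Lemma 2.2 for this $M$. On the interval
$T=\{t\geq 1:m(t)>0\}$, which may be empty, define
$$
h(t)=\log\frac{1}{m(t)}+C_0-t.
$$
The layer cake formula gives
\begin{equation}\label{cake}
\int_{\R^4}\left(e^{\alpha_\beta u^2}-1\right)d\mu=\int_0^\infty e^tm(t)\,dt
\leq eM+e^{C_0}\int_Te^{-h(t)}dt.
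\end{equation}

For $t\in T$ let $\nu_t$ be the probability measure $\mu|_{A_t}/m(t)$. The definition of $A_t$ and
Lemma 2.2 show that
$$
\sqrt{\alpha_\beta}\int|u|\,d\nu_t\geq\sqrt t,\qquad
I(\nu_t,\nu')\leq t+h(t)\quad\hbox{for every probability measure }\nu'.
$$
Now let $s\leq t$ belong to $T$, and apply Lemma 2.1 to $\nu=\nu_s+\nu_t$:
$$
\big(\sqrt s+\sqrt t\big)^2\leq I(\nu_s,\nu_s)+2I(\nu_s,\nu_t)+I(\nu_t,\nu_t)
\leq 3\big(s+h(s)\big)+t+h(t).
$$
That is,
\begin{equation}\label{two}
2\sqrt s\,\big(\sqrt t-\sqrt s\big)\leq 3h(s)+h(t).
\end{equation}

Taking $s=t$ in (\ref{two}) shows that $h\geq 0$. If $h(s)\leq\lambda$ and $h(t)\leq\lambda$, then (\ref{two}) gives
$\sqrt t\leq\sqrt s+2\lambda/\sqrt s$. Squaring and using $s\geq 1$, we obtain $t-s\leq 4\lambda+4\lambda^2$.
So the set $\{t\in T:h(t)\leq\lambda\}$ has diameter, and hence Lebesgue measure, at most $4\lambda+4\lambda^2$. Therefore
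$$
\int_Te^{-h(t)}dt=\int_0^\infty e^{-\lambda}\,\big|\{t\in T:h(t)\leq\lambda\}\big|\,d\lambda
\leq\int_0^\infty(4\lambda+4\lambda^2)e^{-\lambda}d\lambda=12.
$$
By (\ref{cake}), the supremum in (\ref{main}) is at most $eM+12e^{C_0}$, a constant depending only on
$\beta$ and $\sigma$.

\medskip
\noindent{\it Step 2. Sharpness.} We use a smooth version of the usual truncated logarithm, built from the same kernel.
For $0<\epsilon<1$ put
$$
u_\epsilon=\int_\epsilon^1k_r\,dr,\qquad L=u_\epsilon(0)=\frac{1}{32\pi^2}\log\frac1\epsilon.
$$
Its Fourier transform $\int_\epsilon^1e^{-r|\xi|^4}dr$ is a Schwartz function lying between $0$ and
$\min\{1,|\xi|^{-4}\}$. Hence $u_\epsilon\in W^{2,2}(\R^4)$ and
$$
\|u_\epsilon\|_{\tau,\sigma}^2\leq(2\pi)^{-4}\int_{\R^4}\widehat u_\epsilon\,d\xi
+(2\pi)^{-4}\int_{\R^4}(\tau|\xi|^2+\sigma)\min\{1,|\xi|^{-8}\}\,d\xi\leq L+C,
$$
with $C>0$ independent of $\epsilon$. Also
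$$
|\nabla u_\epsilon|\leq\|\nabla k_1\|_{L^\infty}\int_\epsilon^1r^{-5/4}dr
\leq 4\|\nabla k_1\|_{L^\infty}\,\epsilon^{-1/4}.
$$
After enlarging $C$, we thus have $u_\epsilon\geq L-C$ on the ball $\B_{\epsilon^{1/4}}$, whose $\mu$-measure is
$\mu(\B_1)\epsilon^\delta=\mu(\B_1)e^{-\alpha_\beta L}$.

The function $v_\epsilon=u_\epsilon/\sqrt{L+C}$ satisfies $\|v_\epsilon\|_{\tau,\sigma}\leq 1$. Once $L\geq C$, we have
$v_\epsilon^2\geq(L-C)^2/(L+C)\geq L-3C$ on this ball. For $\alpha>\alpha_\beta$ it follows that
$$
\int_{\R^4}\left(e^{\alpha v_\epsilon^2}-1\right)d\mu
\geq\mu(\B_1)e^{-\alpha_\beta L}\left(e^{\alpha(L-3C)}-1\right)\rightarrow+\infty
\quad\hbox{as }\epsilon\rightarrow 0.
$$

\medskip
\noindent{\it Step 3. The finiteness (\ref{finite}).} This is the standard splitting, used also in \cite{Y}.
Given $u$ and $\alpha>0$, choose $\varphi\in C_0^\infty(\R^4)$ with
$4\alpha\|u-\varphi\|_{0,\sigma}^2\leq\alpha_\beta$. Since $u^2\leq 4\max\{\varphi^2,(u-\varphi)^2\}$,
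$$
e^{\alpha u^2}-1\leq\left(e^{4\alpha\varphi^2}-1\right)+\left(e^{4\alpha(u-\varphi)^2}-1\right).
$$
The first term is bounded and has compact support, so it is $\mu$-integrable. The second is $\mu$-integrable by
Step 1, applied to $2\sqrt{\alpha/\alpha_\beta}\,(u-\varphi)$. This proves (\ref{finite}) and the theorem.
\hfill$\Box$

\end{document}
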